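# Interaction beats Wyner–Ziv coding: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Ishwar answered a question of Kaspi by showing that two messages can need a smaller total rate than the Wyner–Ziv rate. The gain can be an arbitrarily large factor, even when the backward message carries a negligible share of the rate. We prove this directly from the definition of a code. The encoder holds two words, and the decoder must reproduce either one of them. The decoder usually knows one already, but occasionally knows neither. With two messages, it asks for a word when it has none. With one message, a Fano-type count shows that half a word per sample is needed. The distortion takes only the values 0 and 1, and no coding theorem is used. We also give a short proof for Ma and Ishwar's original binary source.

## 1. The problem and previous results

Logarithms are to base 2, and $h$ is the binary entropy function.

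Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of a pair $(X,Y)$ with finite alphabets. Alice sees $X^n$ and Bob sees $Y^n$. Bob must output $\hat X^n$, and the distortion is $\frac1n\sum_i \mathbb E\,d(X_i,\hat X_i)$. The function $d$ may not depend on $Y$.

In a *two-message code*, Bob first sends a function of $Y^n$. Alice replies with a function of $X^n$ and Bob's message. Bob then decodes from $Y^n$ and the messages. A message with range $\mathcal M$ has rate $\frac1n\log|\mathcal M|$.

The triple $(R_1,R_2,D)$ is *admissible* if, for every $\eta>0$ and all large $n$, some code has rates at most $R_1+\eta$ (Bob) and $R_2+\eta$ (Alice), and distortion at most $D+\eta$. Let $R_{\mathrm{sum},2}(D)$ be the least admissible value of $R_1+R_2$. Let $R_{\mathrm{sum},1}(D)$, the Wyner–Ziv rate [1], be the corresponding least rate when only Alice speaks.

Kaspi [2] left open whether additional messages can lower the sum-rate. Ma and Ishwar established the following.

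- **(A)** For some $p_{XY}$, $d$ and $D$, we have $R_{\mathrm{sum},2}(D)<R_{\mathrm{sum},1}(D)$ [3, Theorem 1].
- **(B)** For every $L>0$ there is an example with an admissible triple such that $R_{\mathrm{sum},1}(D)/(R_1+R_2)>L$ and $R_1/R_2<1/L$ [3, Theorem 2].
- **(C)** In a further example, one can also make $R_{\mathrm{sum},1}(D)$ arbitrarily large and $R_1+R_2$ arbitrarily small [4, Section VIII-D of the arXiv version].

Their example for (A) and (B) is a doubly symmetric binary source with erasure distortion; see also the textbook account in [5, Chapter 20]. They prove (A) through a concavity criterion for a rate-reduction functional. They prove (B) by solving the Wyner–Ziv optimization, inserting explicit test channels into Kaspi's coding theorem, and comparing the two rates in a limit.

That route needs one more step. The erasure distortion takes the value $\infty$, and Chia and Chong [6] showed that the usual single-letter formulas are then not the operational rates. In fact, the operational one-message and two-message rates coincide in that example. Ishwar [7] restored the conclusions by a compactness argument that replaces $\infty$ with a sufficiently large finite penalty. The explicit construction of [3] together with [7] is the simplest complete earlier proof that I know.

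**What is new.** Statements (A)–(C) are due to Ma and Ishwar. The contribution here is a different example that gives all three at once, with the elementary proof in Sections 2 and 3. This proof needs no single-letter characterization, random coding, binning, concavity criterion or truncation argument.

Theorem 2 of [3] also specifies that its source is binary. Section 4, which is independent of Sections 2 and 3, proves that version too, with an explicit finite penalty.

## 2. The example

Fix an integer $k\ge1$ and a number $0<\varepsilon\le\frac12$.

- **Source.** $X=(W_1,W_2)$ consists of two independent uniform $k$-bit words.
- **Side information.** Let $J$ be independent of $X$, with $\mathbb P(J=0)=\varepsilon$ and $\mathbb P(J=1)=\mathbb P(J=2)=\frac{1-\varepsilon}2$. If $J\ne0$, then $Y=(J,W_J)$. If $J=0$, then $Y$ is a blank symbol $\bot$.
- **Distortion.** Bob must reproduce one word of his choice. He outputs a pair $(t,w)\in\{1,2\}\times\{0,1\}^k$, and
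$$d\big((w_1,w_2),(t,w)\big)=\mathbf 1\{w\ne w_t\}.$$

Put
$$f(\delta)=\tfrac k2(1-\delta)-h(\delta).$$
This function is continuous and convex on $[0,1]$, and decreasing on $[0,\frac12]$.

**Theorem 1.** *In this example:*

*(i) $(h(\varepsilon),\,\varepsilon k,\,D)$ is admissible for every $D\ge0$;*

*(ii) $R_{\mathrm{sum},1}(D)\ge f(D/\varepsilon)$ for $0\le D\le\varepsilon/2$.*

**Theorem 1 implies (A), (B) and (C).** Take $k\ge2$, $\varepsilon=k^{-2}$ and $D=\varepsilon/2>0$. Then
$$R_{\mathrm{sum},1}(D)\ge\frac k4-1,\qquad R_2=\frac1k,\qquad R_1=h(k^{-2})=O\!\left(\frac{\log k}{k^2}\right).$$
All three statements follow by taking $k$ large.

For (A) alone, a two-bit source suffices. With $k=1$, $\varepsilon=\frac1{16}$ and $0\le D\le\frac1{1600}$,
$$R_{\mathrm{sum},2}(D)\le h(\tfrac1{16})+\tfrac1{16}<0.40<0.41<f(0.01)\le R_{\mathrm{sum},1}(D).$$

## 3. Proof of Theorem 1

### (i) Two messages

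Bob sends the set of his blank positions, keeping only the first $\lfloor\varepsilon n\rfloor$ if there are more. The number of possible sets is $\sum_{j\le\varepsilon n}\binom nj\le2^{nh(\varepsilon)}$. Alice returns the first word at each listed position, padding her reply to $k\lfloor\varepsilon n\rfloor$ bits.

Bob outputs these words, with $t=1$, at the listed positions. He outputs $Y_i$ wherever $Y_i\neq\bot$. He can therefore err only at unlisted blanks. The number $B$ of blanks is binomial with parameters $(n,\varepsilon)$, so the expected number of errors is at most
$$\mathbb E|B-\varepsilon n|+1\le\sqrt n+1=o(n).\qquad\blacksquare$$

### (ii) One message

The idea is that Alice does not know where the blanks are. Her message must therefore let Bob recover a word at a position without using his side information at that position. At least half the time, this is a word he did not have.

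**Lemma.** *Let $U$ be a finite random variable such that $J$ is independent of $(X,U)$. Let $g(U,Y)$ be a reproduction, and put $\delta=\mathbb E\,d(X,g(U,\bot))$. Then*
$$\mathbb E\,d(X,g(U,Y))\ge\varepsilon\delta\qquad\text{and}\qquad I(X;U\mid Y)\ge f(\delta).$$

*Proof.* The event $J=0$ alone contributes $\varepsilon\delta$ to the distortion, which gives the first inequality.

Write $(T,G)=g(U,\bot)$ and $S=\mathbf 1\{G=W_T\}$, so that $\mathbb P(S=1)=1-\delta$. The pair $(S,T)$ is a function of $(X,U)$, so it is independent of $J$. Hence the event $A=\{S=1,\ T\ne J\}$ has probability at least $(1-\delta)/2$.

Given $Y$, the source is uniform on $2^{km}$ values, where $m\in\{1,2\}$ is the number of words that $Y$ does not show. The event $A$ is determined by $(Y,U,S)$. On $A$, the identity $W_T=G$ supplies one of these $m$ words, leaving at most $2^{k(m-1)}$ values. Thus
$$H(X\mid Y,U,S)\le H(X\mid Y)-k\,\mathbb P(A),$$
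and therefore
$$I(X;U\mid Y)\ge I(X;U,S\mid Y)-H(S)\ge k\,\mathbb P(A)-h(\delta)\ge f(\delta).\qquad\blacksquare$$

Now take any one-message code, with message $M$, rate $r$ and distortion at most $D+\eta$. Put $U_i=(M,(Y_j)_{j\ne i})$. Then $\hat X_i$ is a function of $(U_i,Y_i)$. Since $M$ depends only on $X^n$, the index $J_i$ is independent of $(X_i,U_i)$.

The lemma thus applies at each position $i$, with some value $\delta_i$. Let $\bar\delta$ be the average of the $\delta_i$. The first inequality of the lemma gives $\varepsilon\bar\delta\le D+\eta$. The second, together with subadditivity of entropy and convexity of $f$, gives
$$
\begin{aligned}
nr&\ge H(X^n\mid Y^n)-H(X^n\mid Y^n,M)\\
&\ge\sum_{i=1}^n\big[H(X_i\mid Y_i)-H(X_i\mid Y_i,U_i)\big]
\ \ge\ \sum_{i=1}^n f(\delta_i)\ \ge\ nf(\bar\delta).
\end{aligned}
$$
Let $\eta\to0$. Since $f$ is continuous, and decreasing on $[0,\frac12]$, we obtain $R_{\mathrm{sum},1}(D)\ge f(D/\varepsilon)$. $\blacksquare$

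This completes the proof of (A), (B) and (C).

## 4. The original binary source

Let $Y$ be a fair bit and $X=Y\oplus Z$, where $Z\sim\mathrm{Bernoulli}(p)$ is independent of $Y$ and $0<p<\frac12$. The reproduction alphabet is $\{0,1,\mathsf e\}$. The distortion $d_K$ is $0$ for the correct bit, $1$ for the erasure $\mathsf e$, and $K$ for the wrong bit. Write $a*b=a(1-b)+b(1-a)$.

In this section only, we use the two standard coding theorems from which [3] also starts. For a finite-valued distortion they say the following.

- **Wyner–Ziv [1].** $R_{\mathrm{sum},1}(D)$ equals $R_{\mathrm{WZ}}(D):=\min I(X;U\mid Y)$. The minimum is over finite $U$ with $U-X-Y$ a Markov chain, and functions $g$ with $\mathbb E\,d(X,g(U,Y))\le D$.
- **Kaspi [2].** If $V_1,V_2$ are finite, $V_1-Y-X$ and $V_2-(X,V_1)-Y$ are Markov chains, and $g$ is any decoding function, then the following triple is admissible:
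$$(R_1,R_2,D)=\big(I(Y;V_1\mid X),\ I(X;V_2\mid Y,V_1),\ \mathbb E\,d(X,g(V_1,V_2,Y))\big).\tag{1}$$

**Theorem 2.** *For every $L>0$ there are $p$ and a triple of the form (1) such that, for every $K\in[p^{-3},\infty]$,*
$$R_{\mathrm{WZ}}(D)/(R_1+R_2)>L\qquad\text{and}\qquad R_1/R_2<1/L.$$

For $K=\infty$, this is the single-letter statement proved in [3, Theorem 2 and Proposition 6], where $p$ likewise depends on $L$. For finite $K$, it is the operational statement of [7], now with an explicit threshold for $K$.

*Proof.* **One message.** Let $(U,g)$ be feasible at distortion $D$, and put $t_u=\min_x\mathbb P(X=x\mid U=u)$. By the Markov chain and $H(X)=H(Y)$,
$$I(X;U\mid Y)=H(Y\mid U)-H(X\mid U)=\mathbb E\big[h(p*t_U)-h(t_U)\big].$$
Since $\max(p,t_U)\le p*t_U\le\frac12$, the bracket is always nonnegative. It is at least $h(p)-h(p^2)$ when $t_U\le p^2$.

If $t_u>p^2$, then every pair $(x,y)$ has conditional probability greater than $p^3$ given $U=u$. Either $g(u,\cdot)$ always erases, or it errs on one of these pairs, at an expected cost of at least $Kp^3\ge1$. In both cases the conditional distortion is at least $1$. Hence $\mathbb P(t_U>p^2)\le D$, and
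$$R_{\mathrm{WZ}}(D)\ge(1-D)\big(h(p)-h(p^2)\big).\tag{2}$$

**Two messages.** Bob makes a noisy guess, and Alice confirms half of the correct guesses. Fix $q\in(0,\frac12)$ with $(1-q)/q>L$. Take $N\sim\mathrm{Bernoulli}(q)$ and a fair bit $C$, with $Y,Z,N,C$ independent. Set
$$V_1=Y\oplus N,\qquad V_2=C\cdot\mathbf 1\{V_1=X\}=C\cdot\mathbf 1\{N=Z\}.$$
Both Markov conditions hold. Bob outputs $V_1$ if $V_2=1$, and erases otherwise. He never outputs a wrong bit, so $1-D=(1-p*q)/2$ for every $K$.

As $p\to0$ with $q$ fixed,
$$
\begin{aligned}
R_1&=h(p*q)-h(q)=O(p),\\
R_2&=H(V_2\mid N)-H(V_2\mid N,Z)\\
&=(1-q)\Big[h\big(\tfrac{1-p}2\big)-(1-p)\Big]+q\Big[h\big(\tfrac p2\big)-p\Big]=q\,h\big(\tfrac p2\big)+O(p).
\end{aligned}
$$
Since $h(x)\sim x\log(1/x)$ as $x\to0$, these estimates and (2) give
$$R_1=o(h(p)),\qquad R_2\sim\tfrac q2\,h(p),\qquad R_{\mathrm{WZ}}(D)\ge\big(\tfrac{1-q}2-o(1)\big)h(p),$$
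uniformly in $K\ge p^{-3}$. Both claims follow for small $p$. $\blacksquare$

## 5. Sources of the ideas

The example of Section 2 combines several familiar ideas.

- Side information that may be absent was studied by Heegard and Berger [8].
- A receiver that accepts any one of several messages appears in pliable index coding [9].
- Letting the receiver ask for what it needs is the standard benefit of interaction in function computation [10].
- An encoder can lose heavily by not knowing which samples matter, as shown in [11] for distortions that depend on side information.

Here, Bob's freedom to choose a word produces the last effect with a distortion that depends only on $(x,\hat x)$, as Kaspi's question requires. I know of no earlier use of this example.

In Section 4, the entropy identity leading to (2) goes back to the binary example in [1]. The pair $(V_1,V_2)$ is a relabelling of the test channel of [3] with $\alpha=\frac12$. What is new there is the direct bound (2), which replaces both the exact optimization in [3] and the compactness argument in [7].
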